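\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Imag}{Im}

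\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kz}{\mathfrak{z}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\topd}{\mathrm{top}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}

\newenvironment{proofof}[1]
{\medskip\noindent\emph{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{A fixed point formula for arbitrary conjugacy classes\footnote{\emph{2020 MSC:} 58J20 (primary), 19K56, 22E30, 22E46 (secondary); \emph{key words:} equivariant index, fixed point formula, orbital integral, nilpotent orbit, Selberg principle}}
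\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a connected semisimple Lie group $G$ with finite centre act properly and cocompactly on a manifold. We compute the pairing of the equivariant index of an elliptic operator with the orbital integral over any conjugacy class in $G$. For semisimple classes, this is the fixed point formula of Hochs and Wang. For a general element, the answer is an integral over the fixed point set of its semisimple part, in which the unipotent part appears through an explicit characteristic form. As applications, we obtain a necessary and sufficient condition for an orbital integral to be nonzero on $K_0(C^*_rG)$, and a formula for all orbital integrals of discrete series matrix coefficients. We also remove the semisimplicity assumption from the index theorem of Hochs, Song and Tang for higher orbital integrals.
\end{abstract}

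\tableofcontents

\section{Introduction}

A fixed point formula computes the value of an equivariant index at a group element from the geometry near the points that this element fixes. A noncompact semisimple group has elements, such as the nontrivial unipotent ones, whose conjugacy classes are not closed and which have no fixed points in any proper action. In this paper, we compute the values of equivariant indices at these elements. They are often nonzero.

Let $G$ be a connected semisimple Lie group with finite centre, acting properly and cocompactly on a manifold $M$, and let $D$ be a $G$-equivariant elliptic operator on $M$. When $G$ is compact, the index of $D$ is a virtual representation, whose character is given by the Atiyah--Segal--Singer formula \cite{ASII, ASIII}. In general, the index is a class
\[
\ind_G(D)\in K_0(C^*_rG),
\]
see \cite{BCH}. The substitute for evaluating a character at $g\in G$ is then the trace
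\[
\tau_g(f)=\int_{G/Z_G(g)}f(xgx^{-1})\,d(xZ_G(g))
\]
on Harish-Chandra's Schwartz algebra $\cC(G)\subset C^*_rG$.

Hochs and Wang \cite{HW} computed $\tau_g(\ind_G(D))$ for almost all semisimple $g$. It is zero unless $g$ lies in a compact subgroup, and in that case it is an integral of the Atiyah--Segal--Singer form $\AS_g(\sigma_D)$ over $TM^g$. For Dirac operators and linear reductive groups, Piazza, Posthuma, Song and Tang \cite{PPST} proved this for every semisimple $g$. Hochs, Song and Tang \cite{HST} gave a generalisation to the higher orbital integrals of \cite{ST}, which are also attached to semisimple elements.

Our main result, Theorem \ref{thm main}, has no hypothesis on $g$. Write $g=s\exp(Y_g)$ for the Jordan decomposition. If $s$ lies in no compact subgroup, then $\tau_g(\ind_G(D))=0$. Otherwise,
\[
\tau_g(\ind_G(D))=\int_{TM^s}c^s\,\eta_g\wedge\AS_s(\sigma_D).
\]
Here $c^s$ is a cutoff function, and $\eta_g$ is an invariant differential form on the symmetric space of $Z_G(s)$, pulled back to $TM^s$. This form is independent of $M$ and $D$. It is defined by a Gaussian integral over the nilpotent orbit $\Ad(Z_G(s))Y_g$, and its degree is the dimension of that orbit. For semisimple $g$ it equals $1$. For a transvection in $\Sp(2n,\R)$, it is a nonzero multiple of the top Chern form of the tautological rank $n$ bundle on the Siegel upper half space.

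Selberg's principle says that $\tau_g$ vanishes on $K$-theory if $g$ is semisimple and lies in no compact subgroup. We use the fixed point formula to find the correct statement for arbitrary $g$. If $K<G$ is maximal compact, then $\tau_g$ is nonzero on $K_0(C^*_rG)$ precisely if $\rank(G)=\rank(K)$, the element $s$ lies in a compact subgroup, and $\eta_g\neq0$. This is Corollary \ref{cor selberg}. In Theorem \ref{thm higher}, we extend the cocycles of \cite{ST} and the index theorem of \cite{HST} to all conjugacy classes.

In real rank one, non-semisimple orbital integrals were studied by Barbasch \cite{Barbasch}, and Song \cite{Song} used this to evaluate them on indices of Dirac operators on $G/K$. That approach rests on explicit limit formulas for unipotent orbital integrals. Our proof needs no such formulas, and no classification of nilpotent orbits. By a theorem of Bouaziz \cite{Bouaziz}, the number $\tau_g(f)$ only depends on the orbital integrals of $f$ at generic elements near $s$. For an index, these are known from \cite{HW}. We use equivariant differential forms to construct a one-parameter family of explicit functions with the same generic orbital integrals. The form $\eta_g$ appears when the parameter tends to infinity. This use of equivariant forms is inspired by work of Duflo and Vergne \cite{DV, Vergne}; see Subsection \ref{sec related}.

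\section{Preliminaries and results}\label{sec prelim}

The main theorem is about connected semisimple groups with finite centre. Higher orbital integrals lead to disconnected groups, so we set things up more generally. A \emph{reductive group} will mean a Lie group $G$ in Harish-Chandra's class \cite{HC75}, together with a homomorphism $\varrho\colon G\to\GL(n_0,\R)$ whose kernel is finite, and whose image is closed and stable under transposition. For a connected semisimple group with finite centre, one can take $\varrho=\Ad$. Unless stated otherwise, $G$ is a reductive group.

Let $K$ be the inverse image of the orthogonal group, and $\kg=\kk\oplus\kp$ the Cartan decomposition. For $X,Y\in\kg$, put
\[
B(X,Y)=\tr(\varrho(X)\varrho(Y)),\qquad \|X\|^2=\tr(\varrho(X)\varrho(X)^T).
\]
We fix Haar measures on $G$ and on the centralisers of its elements, compatibly with conjugation, and use the quotient measures on coset spaces. Compact groups have volume one. The words `almost all' refer to Haar or Lebesgue measure.

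Let $M$ be a Riemannian manifold with a proper, isometric, cocompact action by $G$. Let $E=E^+\oplus E^-$ be an equivariant Hermitian vector bundle on $M$, and $D$ an odd, self-adjoint, equivariant, elliptic differential operator on $E$, with principal symbol $\sigma_D$.

\subsection{The $g$-trace for arbitrary $g$}

Every $g\in G$ has a unique Jordan decomposition
\[
g=s\exp(Y_g),
\]
with $s$ semisimple, $Y_g\in[\kg,\kg]$ nilpotent, and $\Ad(s)Y_g=Y_g$. An element is \emph{elliptic} if it lies in a compact subgroup. Elliptic elements are semisimple. The element $s$ is elliptic if and only if all eigenvalues of $\varrho(g)$ have modulus one.

Deligne and Ranga Rao \cite{Rao} showed that every conjugacy class in $G$, and every nilpotent orbit in a reductive Lie algebra, carries an invariant measure that is finite on compact subsets of the ambient space. Hence
\begin{equation}\label{eq taug}
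\tau_g(f)=\int_{G/Z_G(g)}f(xgx^{-1})\,d(xZ_G(g))
\end{equation}
defines a conjugation-invariant distribution on $G$.

Write $|x|$ for the distance between $eK$ and $xK$ in $G/K$, and $\Xi$ for Harish-Chandra's basic spherical function. Set $w_m(x)=\Xi(x)(1+|x|)^{-m}$. The Schwartz algebra $\cC(G)$ consists of the smooth functions on $G$ all of whose two-sided derivatives are bounded by a multiple of $w_m$, for every $m$. The best constants in these bounds are the seminorms that define its topology, and $C_c^\infty(G)$ is a dense subalgebra \cite{HC66, HC75}.

\begin{proposition}\label{prop trace}
For every $g\in G$, the integral \eqref{eq taug} converges absolutely for all $f\in\cC(G)$, and defines a continuous trace on $\cC(G)$.
\end{proposition}

This follows from results of Harish-Chandra and Bouaziz, and is probably familiar to specialists. We give the deduction in Subsection \ref{sec cts}. For connected semisimple $G$, we have $K_0(\cC(G))=K_0(C^*_rG)$, see Subsection 2.1 of \cite{HW}. So the number $\tau_g(\ind_G(D))$ is defined for all $g$.

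\subsection{The form $\eta_g$}\label{sec eta}

Suppose that $s$ is elliptic. Since $\tau_g$ only depends on the conjugacy class of $g$, we will always assume in this case that $s\in K$. Set
\[
Z=Z_G(s),\qquad L=Z\cap K,\qquad \kq=\kz\cap\kp.
\]
Then $Z=L\exp(\kq)$, and $Z/L=(G/K)^s$ is a connected symmetric space. We write $Y=Y_{\kl}+Y_{\kq}$ for the decomposition of $Y\in\kz=\kl\oplus\kq$, so that
\begin{equation}\label{eq BYY}
B(Y,Y)=\|Y_{\kq}\|^2-\|Y_{\kl}\|^2.
\end{equation}
Define $\Omega\in\Bigwedge^2\kq^*\otimes\kl^{\C}$ by
\[
\Omega(u,v)=\frac{[u,v]}{2\pi i}.
\]
This is $i/2\pi$ times the curvature of the canonical connection on $Z\to Z/L$.

Consider the nilpotent orbit
\[
\cO=\Ad(Z)Y_g\cong Z/Z_G(g),
\]
with its quotient measure $\mu$, and write $\dim\cO=2r$. The orbit is stable under positive dilations, and $\mu$ is a multiple of the Liouville measure of the Kirillov--Kostant form. So for $\lambda>0$,
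\begin{equation}\label{eq homog}
\int_{\cO}F(\lambda Y)\,d\mu(Y)=\lambda^{-r}\int_{\cO}F(Y)\,d\mu(Y).
\end{equation}
In particular, the $\mu$-measure of a ball grows polynomially with its radius.

\begin{definition}\label{def eta}
The \emph{characteristic form} of $g$ is
\[
\eta_g=\frac1{r!}\int_{\cO}B(Y,\Omega)^r\,e^{-\|Y\|^2/4}\,d\mu(Y)\quad\in\Bigwedge^{2r}\kq^*\otimes\C.
\]
\end{definition}

The element $\eta_g$ is $L$-invariant, so it extends to a $Z$-invariant differential form on $Z/L$. Like every invariant form on a symmetric space, it is closed. If $g=s$, then $\eta_g=1$.

We will use some more notation. Orient $\kq$, and let $\vol$ be the volume form on $Z/L$ that defines the quotient measure. For $\gamma\in\Bigwedge\kq^*\otimes\C$, we write its top degree part as $[\gamma]_{\topd}\vol$. If $b$ is a smooth function near $X\in\kl$, then $b(X+\Omega)\in\Bigwedge\kq^*\otimes\C$ is defined by the Taylor series of $b$ at $X$, of which only finitely many terms contribute. Finally, let
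\[
\kl'=\{X\in\kl;\ \ad(X)|_{\kq}\text{ is invertible}\}.
\]
This set may be empty. For $X\in\kl'$, the oriented space $\kq$ is a sum of oriented planes on which $\ad(X)$ generates rotations with angular velocities $\theta_j$. We put $e_{\kq}(X)=\prod_j i\theta_j$.

\subsection{The main result}\label{sec result}

By Abels' theorem \cite{Abels}, there is a smooth equivariant map $p\colon M\to G/K$. We fix one. Then $N=p^{-1}(eK)$ is a compact $K$-manifold, and $M=G\times_KN$. For $s\in K$, it follows that $M^s=Z\times_LN^s$. We pull $\eta_g$ back along $TM^s\to M^s\to Z/L$, without changing the notation. Let $c^s\in C_c^\infty(M^s)$ be a cutoff function, i.e.\ $c^s\geq0$ and $\int_Zc^s(zm)\,dz=1$ for all $m\in M^s$.

Let $\cN\to M^s$ be the normal bundle. The Atiyah--Segal--Singer form on $TM^s$ is
\[
\AS_s(\sigma_D)=\frac{\ch\bigl([\sigma_D](s)\bigr)\Todd(TM^s\otimes\C)}{\ch\bigl([\Bigwedge\cN\otimes\C](s)\bigr)}.
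\]
To be explicit, choose $Z$-invariant metric connections on $TM^s$ and $\cN$. Also choose $Z$-invariant connections on the pullbacks of $E^{\pm}$ to $TM^s$, which are intertwined by $\sigma_D$ outside a disc bundle. Writing $R$ for $i/2\pi$ times the curvature of a connection, we have
\begin{equation}\label{eq AS}
\AS_s(\sigma_D)=\frac{\tr(se^{R^{E^+}})-\tr(se^{R^{E^-}})}{\det(1-se^{R^{\cN\otimes\C}})}\,
\det\Bigl(\frac{R^{TM^s\otimes\C}}{1-e^{-R^{TM^s\otimes\C}}}\Bigr).
\end{equation}
The total space of a tangent bundle has two natural almost complex structures, conjugate to each other. We orient it by the one for which the Atiyah--Singer formula has no sign in front. Define
\begin{equation}\label{eq Ig}
I_g(\sigma_D)=\int_{TM^s}c^s\,\eta_g\wedge\AS_s(\sigma_D),
\end{equation}
where the contributions of the components of $M^s$ are added. If $s$ is not elliptic, then $M^s$ is empty, and we set $I_g(\sigma_D)=0$.

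The number \eqref{eq Ig} does not depend on the cutoff function or the connections. Indeed, let $\gamma$ be an invariant form with $Z$-cocompact support, and $\beta$ the pullback of a compactly supported form on $M^s$. Since $Z$ is unimodular,
\[
\int_{TM^s}\beta\wedge\gamma=\int_{TM^s}c^s\Bigl(\int_Zz^*\beta\,dz\Bigr)\wedge\gamma.
\]
Taking $\beta$ to be another cutoff function proves the first claim. Taking $\beta=dc^s$ shows that $\int c^s\,d\gamma=0$, which proves the second.

\begin{theorem}\label{thm main}
Let $G$ be connected and semisimple, with finite centre. Let $g=s\exp(Y_g)$ be any element of $G$. If $s$ is not elliptic, then $\tau_g(\ind_G(D))=0$. If $s$ is elliptic, then
\begin{equation}\label{eq main}
\tau_g(\ind_G(D))=\int_{TM^s}c^s\,\eta_g\wedge\frac{\ch\bigl([\sigma_D](s)\bigr)\Todd(TM^s\otimes\C)}{\ch\bigl([\Bigwedge\cN\otimes\C](s)\bigr)}.
\end{equation}
\end{theorem}

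\subsection{Special cases and related results}\label{sec related}

For generic $g$, Theorem \ref{thm main} is the main theorem of \cite{HW}. We use that case in the proof, in the following form.

\begin{theorem}[Hochs--Wang]\label{thm HW}
Let $G$ be connected and semisimple, with finite centre. For almost all $h\in G$, the number $\tau_h(\ind_G(D))$ is zero if $h$ is not elliptic, and equals $I_h(\sigma_D)$ if $h$ is elliptic.
\end{theorem}

For odd-dimensional $G/K$, the statement in \cite{HW} is that this number is zero for all semisimple $h$. The elliptic elements then form a null set, so the formulation above holds in that case too. For linear groups, \cite{PPST} repairs a step in the original argument and extends the formula to all semisimple elements. For Dirac operators on $G/K$, see also Chapter 7 of \cite{Bismut}. What is new in Theorem \ref{thm main} is the case $Y_g\neq0$.

If $g$ is unipotent, then $M^s=M$, and the right hand side of \eqref{eq main} is the Atiyah--Singer integrand paired with an invariant form on $G/K$. Pflaum, Posthuma and Tang \cite{PPT} obtained integrals of this kind by pairing the index with cyclic cocycles of degree $2r$ that come from group cohomology. So a unipotent orbital integral, although it is a trace, computes a higher index.

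The closest earlier result for non-semisimple elements that we know of is Corollary 11.13 in \cite{Song}. It concerns $M=G/K$ in real rank one, and is based on \cite{Barbasch}. In higher rank, limit formulas for nilpotent orbital integrals have been obtained under various hypotheses on the orbit; see \cite{Harris, Rossmann} and the references there.

Duflo and Vergne \cite{DV} used equivariant cohomology to restrict Fourier transforms of coadjoint orbits to $\kk$. For nilpotent orbits, Vergne \cite{Vergne} studied the polynomials obtained by integrating an equivariant Thom form over the orbit. Subsections \ref{sec loc ZL} and \ref{sec nilp} are a version of these ideas on the other side of the Fourier transform, and Definition \ref{def eta} was suggested by Vergne's integrals. The computation in Subsection \ref{sec loc M} follows Berline and Vergne's derivation of the Kirillov formula for indices \cite{BV}.

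\subsection{Selberg's principle and the discrete series}\label{sec cors}

In this subsection, $G$ is connected and semisimple, with finite centre. The $K$-theoretic Selberg principle in \cite{HW19} is a statement about semisimple elements. For general elements, we have the following.

\begin{corollary}\label{cor selberg}
The map $\tau_g\colon K_0(C^*_rG)\to\C$ is nonzero if and only if $\rank(G)=\rank(K)$, the element $s$ is elliptic, and $\eta_g\neq0$. In particular, it is zero if $s$ is elliptic and $\dim\cO>\dim(Z/L)$.
\end{corollary}

Every simple group of Hermitian type has nontrivial unipotent elements as in the next result, for example those in its two minimal unipotent classes.

\begin{corollary}\label{cor cone}
Suppose that $\kg$ is simple. Let $Y\neq0$ be a nilpotent element of a closed, $\Ad(G)$-invariant, convex cone in $\kg$ that contains no line. Then $\tau_{\exp Y}$ is nonzero on $K_0(C^*_rG)$.
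\end{corollary}

For an explicit example, let $(\cdot,\cdot)$ be the standard Hermitian product on $\C^n$, linear in the first entry. Let $G=\Sp(2n,\R)$ be the group of real linear maps that preserve its imaginary part, and let $K=\mathrm U(n)$. The transvections
\[
u_v(z)=z+\Imag(z,v)\,v,\qquad v\in\C^n\setminus\{0\},
\]
form one conjugacy class. Normalise its measure so that $\tau_u(f)=\int_{\C^n}f(u_v)\,dv$ for $u$ in this class. Let $\cE=G\times_K\C^n\to G/K$.

\begin{corollary}\label{cor Sp}
For a transvection $u$ as above,
\[
\tau_u(\ind_G(D))=\frac{(-4\pi i)^n\,n!}{(2n)!}\int_{TM}c^e\,c_n(p^*\cE)\ch(\sigma_D)\Todd(TM\otimes\C).
\]
\end{corollary}

Now suppose that $\pi$ is a discrete series representation of $G$, with formal degree $d_\pi$ and character $\Theta_\pi$. Let $m_\xi(x)=(\pi(x)\xi,\xi)$ be the matrix coefficient of a $K$-finite unit vector. At generic elliptic elements, the orbital integrals of $d_\pi m_\xi$ are the values of $\Theta_\pi$. All other orbital integrals can be read off from $\Theta_\pi$ as well.

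\begin{corollary}\label{cor ds}
If $s$ is not elliptic, then $\tau_g(m_\xi)=0$. If $s\in K$, then $e_{\kq}(X)\Theta_\pi(s\exp X)$ extends to a smooth function $a_\pi(X)$ near $0\in\kl$, and
\[
d_\pi\,\tau_g(m_\xi)=[\eta_g\wedge a_\pi(\Omega)]_{\topd}.
\]
\end{corollary}

\subsection{Higher orbital integrals}\label{sec higher}

If $\rank(G)\neq\rank(K)$, then the traces $\tau_g$ vanish on $K$-theory, and one needs cocycles of higher degree. Let $G$ be a connected linear reductive group, and $P=M_PA_PN_P$ a cuspidal parabolic subgroup. Put $l=\dim A_P$, and identify $\ka_P$ with $\R^l$. Let $H\colon G\to\ka_P$ be the logarithm of the $A_P$-component in $G=KM_PA_PN_P$. For $f_0,\dots,f_l\in\cC(G)$ and $y\in M_P$, set
\begin{multline}\label{eq Psi}
\Psi(f_0,\dots,f_l)(y)=\int_K\int_{N_P}\int_{G^l}\det\bigl(H(g_1\cdots g_lk),H(g_2\cdots g_lk),\dots,H(g_lk)\bigr)\\
f_0\bigl(kynk^{-1}(g_1\cdots g_l)^{-1}\bigr)f_1(g_1)\cdots f_l(g_l)\,dg_1\cdots dg_l\,dn\,dk.
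\end{multline}
For $x\in M_P$, let $\tau_x^{M_P}$ be the orbital integral on $M_P$, and define
\[
\Phi^P_x=\tau_x^{M_P}\circ\Psi.
\]
For semisimple $x$, Song and Tang \cite{ST} proved that this is a cyclic $l$-cocycle on $\cC(G)$.

Let $D$ be a twisted $\Spin^c$-Dirac operator, and suppose that $\dim M\equiv l$ modulo $2$. The group $M_P$ acts properly and cocompactly on $M/A_PN_P$. Subsection 2.2 of \cite{HST} describes a spinor bundle $S_{AN}$ and a graded twisting bundle $W_{AN}$ on this manifold. Let $D_P$ be the corresponding $M_P$-equivariant Dirac operator. We normalise measures and the pairing with $K$-theory as in \cite{HST}.

\begin{theorem}\label{thm higher}
For every $x\in M_P$, the functional $\Phi^P_x$ is a continuous cyclic cocycle on $\cC(G)$. If $P$ is a maximal cuspidal parabolic subgroup, then
\[
\langle\Phi_x^P,\ind_G(D)\rangle=I_x(\sigma_{D_P}),
\]
where the right hand side is \eqref{eq Ig} for the action by $M_P$ on $M/A_PN_P$. For other cuspidal $P$, the pairing is zero.
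\end{theorem}

\section{From generic to singular classes}\label{sec sing}

In this section, we show that $\tau_g(f)$ is determined by the generic orbital integrals of $f$ near $s$. The form of this fact that we will need is Proposition \ref{prop compare}, which lets us replace $f$ by a function on $\kz$.

\subsection{Continuity and density}\label{sec cts}

Let $H<G$ be a Cartan subgroup, $H^0$ its identity component, and $H^{\reg}$ its set of regular elements. For $h\in H^{\reg}$, put
\[
F_f^H(h)=\bigl|\det(1-\Ad(h))_{\kg/\kh}\bigr|^{1/2}\int_{G/H^0}f(xhx^{-1})\,d(xH^0).
\]
This is a positive multiple of $\tau_h(f)$. We view elements of the symmetric algebra $S(\kh^{\C})$ as differential operators on $H$.

\begin{theorem}[Harish-Chandra, Bouaziz]\label{thm HCB}
\
\begin{enumerate}
\item[(a)] For $f\in\cC(G)$, the function $F_f^H$ is smooth on $H^{\reg}$. For all $u\in S(\kh^{\C})$, the expression $\sup_{H^{\reg}}|uF_f^H|$ is a continuous seminorm on $\cC(G)$.
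\item[(b)] Let $\Lambda$ be a conjugation-invariant distribution on $G$. Let $C\subset G$ be a closed invariant set whose intersection with each Cartan subgroup is compact. Then there are finitely many Cartan subgroups $H_j$ and elements $u_j\in S(\kh_j^{\C})$ such that, for all $f\in C_c^\infty(G)$ supported in $C$,
\[
|\Lambda(f)|\leq\sum_j\sup_{H_j^{\reg}}|u_jF_f^{H_j}|.
\]
\end{enumerate}
\end{theorem}

For part (a), see Section 17 of \cite{HC75}. Part (b) is contained in Theorem 3.2 in \cite{Bouaziz}. By that theorem, every invariant distribution is the composition of $f\mapsto(F_f^H)_H$ with a continuous functional on the space of orbital integrals. On the subspace of orbital integrals supported in $C$, the topology is defined by the above suprema.

\begin{proofof}{Proposition \ref{prop trace}}
Choose a smooth, compactly supported function on the space of real monic polynomials of degree $n_0$ with nonzero constant term, equal to $1$ at the characteristic polynomial of $\varrho(g)$. Evaluating it on the characteristic polynomial of $\varrho(x)$ defines an invariant function $\chi_g\in C^\infty(G)$ with $\chi_g(g)=1$. Every Cartan subgroup is conjugate to one of the form $(H\cap K)\exp(\kh\cap\kp)$, and on such a subgroup, upper and lower bounds for the moduli of the eigenvalues bound the component in $\kh\cap\kp$. So $\chi_g$ has compact support on every Cartan subgroup.

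We have $\tau_g(\chi_gf)=\tau_g(f)$ and $F^H_{\chi_gf}=\chi_gF_f^H$. Part (b) of Theorem \ref{thm HCB} therefore gives
\begin{equation}\label{eq basic est}
|\tau_g(f)|\leq\sum_j\sup_{H_j^{\reg}}\bigl|u_j(\chi_gF_f^{H_j})\bigr|
\end{equation}
for all $f\in C_c^\infty(G)$. By part (a) and the Leibniz rule, the right hand side is a continuous seminorm on $\cC(G)$. So, for some $m$, it is at most a constant times the sum of the suprema of $w_m^{-1}|f'|$, where $f'$ runs over finitely many two-sided derivatives of $f$.

Let $\beta\in C_c^\infty(G)$ be nonnegative and nonzero. For $t>0$, let $1_t$ be the indicator function of $\{|x|\leq t\}$, and put
\[
f_t=\beta*(1_tw_m)*\beta\in C_c^\infty(G).
\]
For $y,y'$ in a compact set, $w_m(yxy')/w_m(x)$ is bounded above and below by positive constants. Derivatives of $f_t$ fall on the two factors $\beta$, so each of them is bounded by a multiple of $w_m$, uniformly in $t$. Hence $\tau_g(f_t)$ is bounded in $t$. As $t\to\infty$, the functions $f_t$ increase to $\beta*w_m*\beta$, which is at least a positive multiple of $w_m$. By monotone convergence, $\tau_g(w_m)<\infty$. This proves absolute convergence and continuity.

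On $C_c^\infty(G)$, the trace property follows from conjugation invariance. It extends to $\cC(G)$ by continuity.
\end{proofof}

\begin{lemma}\label{lem density}
Let $\chi\in C^\infty(G)$ be conjugation-invariant, with $\chi(g)\neq0$. Let $f\in\cC(G)$, and suppose that $\tau_h(f)=0$ for almost all $h$ with $\chi(h)\neq0$. Then $\tau_g(f)=0$.
\end{lemma}
\begin{proof}
We may assume that $\chi(g)=1$. Then an estimate \eqref{eq basic est} holds with $\chi\chi_g$ in place of $\chi_g$. Both sides are continuous on $\cC(G)$, so it holds for our function $f$. The conjugation map $G\times H_j^{\reg}\to G$ is a submersion, hence open. So the hypothesis implies that $\chi F_f^{H_j}$ vanishes on a dense subset of $H_j^{\reg}$. By continuity it vanishes identically, and the right hand side of the estimate is zero.
\end{proof}

\subsection{Descent to $\kz$}

From here until the end of Subsection \ref{sec loc M}, we suppose that $s\in K$, and use the notation of Subsection \ref{sec eta}. Let $\spr(Y)$ be the spectral radius of $\varrho(Y)$, and set
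\[
\kz_\varepsilon=\{Y\in\kz;\ \spr(Y)<\varepsilon\}.
\]
This is a $Z$-invariant open set containing $\cO$. If $0<\delta<\delta'$, then there is a smooth $Z$-invariant function on $\kz$ that equals $1$ on $\kz_\delta$ and $0$ outside $\kz_{\delta'}$: one can again take a function of the characteristic polynomial. The following slice lemma is standard.

\begin{lemma}\label{lem slice}
For small $\varepsilon>0$, the map
\[
G\times_Z\kz_\varepsilon\to G,\qquad[x,Y]\mapsto xs\exp(Y)x^{-1},
\]
is a diffeomorphism onto an open set. For $\delta<\varepsilon$, the image of the subset where $\spr(Y)\leq\delta$ is closed in $G$.
\end{lemma}
\begin{proof}
For $Y\in\kz_\varepsilon$, the eigenvalues of $\ad(Y)$ have modulus less than $2\varepsilon$, and $\ad(Y)$ commutes with $\Ad(s)$. So for small $\varepsilon$, the exponential map of $Z$ is a local diffeomorphism at $Y$, and $1-\Ad(s\exp Y)$ is invertible on $\kg/\kz$. The map is then a local diffeomorphism.

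Let $\lambda_j$ be the distinct eigenvalues of $\varrho(s)$. Take $\varepsilon<\pi$ so small that the sets $\{\lambda_je^w;|w|<\varepsilon\}$ are disjoint. Define a holomorphic function $\ell$ on their union by $\ell(\lambda_je^w)=w$. Then
\begin{equation}\label{eq log}
\ell\bigl(\varrho(xs\exp(Y)x^{-1})\bigr)=\varrho(\Ad(x)Y).
\end{equation}
So the element $xs\exp(Y)x^{-1}$ determines $\Ad(x)Y$, and therefore also $xsx^{-1}$. This proves injectivity.

Suppose that $x_ns\exp(Y_n)x_n^{-1}\to y$, with $\spr(Y_n)\leq\delta$. The spectrum of $\varrho(y)$ lies in the domain of $\ell$. So by \eqref{eq log}, the sequence $\Ad(x_n)Y_n$ has a limit $Y'$, with $\spr(Y')\leq\delta$. Then $x_nsx_n^{-1}\to y\exp(-Y')$. The conjugacy class of $s$ is closed, so this limit equals $xsx^{-1}$ for some $x\in G$, and it fixes $Y'$. Thus $y$ is the image of $[x,\Ad(x^{-1})Y']$.
\end{proof}

Fix such an $\varepsilon$. For $Y\in\kz_\varepsilon$, the lemma implies that the centraliser of $s\exp Y$ in $G$ is the stabiliser $Z_Y$ of $Y$ in $Z$. For a function $\varphi$ on $\kz$, write
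\[
J_Y(\varphi)=\int_{Z/Z_Y}\varphi(\Ad(z)Y)\,d(zZ_Y).
\]
In particular, $J_{Y_g}(\varphi)=\int_{\cO}\varphi\,d\mu$.

\begin{proposition}\label{prop compare}
Let $\varphi\in C^\infty(\kz)$, and suppose that $\|Y_{\kl}\|$ is bounded on its support.
\begin{enumerate}
\item[(a)] There is a function $f_\varphi\in C_c^\infty(G)$ with $\tau_{s\exp Y}(f_\varphi)=J_Y(\varphi)$ for all $Y\in\kz_{\varepsilon/2}$.
\item[(b)] Let $f\in\cC(G)$ and $0<\delta\leq\varepsilon/2$. If $\tau_{s\exp Y}(f)=J_Y(\varphi)$ for almost all $Y\in\kz_\delta$, then
\[
\tau_g(f)=\int_{\cO}\varphi\,d\mu.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Multiply $\varphi$ by a smooth invariant function that equals $1$ on $\kz_{\varepsilon/2}$ and $0$ outside $\kz_{3\varepsilon/4}$, and call the product $\varphi_0$. The function $B(Y,Y)=\tr(\varrho(Y)^2)$ is bounded on $\kz_\varepsilon$. So by \eqref{eq BYY}, we have $\varphi_0\in C_c^\infty(\kz_\varepsilon)$. Let $\beta\in C_c^\infty(G)$ have integral $1$. By Lemma \ref{lem slice}, the formula
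\[
f_\varphi(xs\exp(Y)x^{-1})=\int_Z\beta(xz)\,\varphi_0(\Ad(z^{-1})Y)\,dz,
\]
extended by zero, defines a function in $C_c^\infty(G)$. Integrating first over $Z/Z_Y$ and then over $G/Z$, we get
\[
\tau_{s\exp Y}(f_\varphi)=\int_{G/Z}\int_Z\beta(xz)\,J_Y(\varphi_0)\,dz\,d(xZ)=J_Y(\varphi_0).
\]
This proves (a).

For (b), take a smooth invariant function $\chi_1$ on $\kz$ that equals $1$ on $\kz_{\delta/4}$ and $0$ outside $\kz_{\delta/2}$. Put $\chi(xs\exp(Y)x^{-1})=\chi_1(Y)$, and extend by zero. This function is smooth on $G$ by both parts of Lemma \ref{lem slice}, and $\chi(g)=1$. Lemma \ref{lem density}, applied to $f-f_\varphi$, gives $\tau_g(f)=\tau_g(f_\varphi)=J_{Y_g}(\varphi)$.
\end{proof}

\section{Localisation}\label{sec loc}

We now construct functions on $\kz$ with prescribed generic orbital integrals, and integrate them over $\cO$. The key step is Proposition \ref{prop nilp}. A second localisation argument then relates the result to the geometry of $M^s$.

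\subsection{Equivariant forms}

We use Chapter 7 of \cite{BGV}, rescaled so that no factors $2\pi i$ appear in the localisation formula. For a Lie algebra element $X$, let $X^\sharp$ be the vector field with flow $\exp(tX)$, and put
\[
d_X=d-2\pi i\,\iota(X^\sharp).
\]
For an equivariant vector bundle $W$ with an invariant connection, the equivariant curvature $R^W(X)$ is the sum of $R^W$ and the moment of $X$. At the zeros of $X^\sharp$, the moment is the infinitesimal action by $X$ on the fibres.

Let a compact group act on an oriented manifold $V$, and let $X$ be in its Lie algebra. If $\alpha$ is a compactly supported form with $d_X\alpha=0$, then
\begin{equation}\label{eq BV}
\int_V\alpha=\int_{V^X}\frac{\alpha}{e(X)},
\end{equation}
see Theorem 7.13 in \cite{BGV}. Here $V^X$ is the zero set of $X^\sharp$, and $e(X)$ is the equivariant Euler form of its normal bundle. In our normalisation, the Euler form of a complex bundle $W$ is $\det R^W(X)$, and that of $\kq$ is $e_{\kq}(X)$.

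\subsection{Localisation on $Z/L$}\label{sec loc ZL}

We call a function $b$ on an $L$-invariant subset of $\kl$ \emph{admissible} if
\[
b(\Ad(k)X)=\det(\Ad(k)|_{\kq})\,b(X)
\]
for all $k\in L$. For admissible $b\in C_c^\infty(\kl)$, define
\[
\varphi_b(Y)=[b(Y_{\kl}+\Omega)]_{\topd},\qquad Y\in\kz.
\]
This function satisfies the hypothesis of Proposition \ref{prop compare}. It is $L$-invariant, because $\Omega$ is $L$-equivariant and $k\in L$ multiplies top degree forms by $\det(\Ad(k)|_{\kq})=\pm1$.

\begin{lemma}\label{lem model}
Let $b\in C_c^\infty(\kl)$ be admissible.
\begin{enumerate}
\item[(a)] If $X\in\kl'$, then $Z_X$ is compact, and $J_X(\varphi_b)=b(X)/e_{\kq}(X)$.
\item[(b)] If $Y\in\kz$ is regular semisimple and not in $\Ad(Z)\kl$, then $J_Y(\varphi_b)=0$.
\item[(c)] Almost every element of $\kz$ is conjugate to an element as in (a) or (b). The map $Z\times_L\kl'\to\kz$ given by the adjoint action is a local diffeomorphism.
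\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z/L=Z^0/L^0$, with $Z^0$ and $L^0$ the identity components. For $Y\in\kz$, define $m_Y\colon Z^0\to\kl$ by $m_Y(z)=(\Ad(z^{-1})Y)_{\kl}$. Its derivative at $z$ in the horizontal direction $u\in\kq$ is
\[
[(\Ad(z^{-1})Y)_{\kq},u]=2\pi i\,(\iota(Y^\sharp)\Omega)(u).
\]
Together with the Bianchi identity, this shows that $m_Y+\Omega$ is annihilated by $\nabla-2\pi i\,\iota(Y^\sharp)$, where $\nabla$ is the covariant exterior derivative. Since $b$ is $L^0$-invariant, it follows as in Chern--Weil theory that
\[
\beta_Y=b(m_Y+\Omega)
\]
is a form on $Z/L$ with $d_Y\beta_Y=0$. Its top degree part at $zL$ is $\varphi_b(\Ad(z^{-1})Y)\vol$.

Suppose that $Y$ is semisimple. Then its orbit is closed, so the orbit map $Z/Z_Y\to\kz$ is proper. The function \eqref{eq BYY} is constant on the orbit. Hence the set of cosets $Z_Yz$ for which $m_Y(z)$ lies in the support of $b$ is compact.

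If $X\in\kl'$, then $eL$ is the only zero of $X^\sharp$ on $Z/L=\exp(\kq)L/L$. So $Z_X\subset L$, and $\beta_X$ has compact support. By unimodularity of $Z$ and \eqref{eq BV},
\[
J_X(\varphi_b)=\int_{Z/L}\beta_X=\frac{b(X)}{e_{\kq}(X)}.
\]

Let $Y$ be as in (b). The group $Z_Y$ has finitely many components, and its identity component is abelian. So that component contains a discrete, torsion-free subgroup $\Gamma$, cocompact in $Z_Y$. Both $\beta_Y$ and $Y^\sharp$ descend to the oriented manifold $\Gamma\backslash Z/L$. There $\beta_Y$ has compact support, and its integral is a positive multiple of $J_Y(\varphi_b)$. Since $Y\notin\Ad(Z)\kl$, the Killing field $Y^\sharp$ has no zeros. Let $\vartheta$ be its dual one-form. Then $d_Y^2\vartheta=0$, the form $d_Y\vartheta$ is invertible, and
\[
\beta_Y=d_Y\Bigl(\frac{\vartheta\wedge\beta_Y}{d_Y\vartheta}\Bigr).
\]
So the top degree part of $\beta_Y$ is the differential of a compactly supported form, and (b) follows.

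The derivative of $Z\times_L\kl\to\kz$ at $[e,X]$ has image $\kl+[\kq,X]$. It is therefore bijective precisely if $X\in\kl'$. By Sard's theorem, $\Ad(Z)(\kl\setminus\kl')$ is a null set. Almost all elements of $\kz$ are regular semisimple, so (c) follows.
\end{proof}

\subsection{Integrating over the nilpotent orbit}\label{sec nilp}

\begin{proposition}\label{prop nilp}
For all admissible $b\in C_c^\infty(\kl)$,
\[
\int_{\cO}\varphi_b\,d\mu=[\eta_g\wedge b(\Omega)]_{\topd}.
\]
\end{proposition}

The proof uses three algebraic facts.

\begin{lemma}\label{lem alg}
We have $B(\Omega,\Omega)=0$. For all $Y\in\cO$, we have $B(Y,\Omega)^{r+1}=0$ and $\|Y_{\kq}\|^2=\|Y\|^2/2$.
\end{lemma}
\begin{proof}
The four-form $B(\Omega,\Omega)$ is a multiple of the antisymmetrisation of
\[
B([u_1,u_2],[u_3,u_4])=B(u_1,[u_2,[u_3,u_4]]),
\]
which is zero by the Jacobi identity. The alternating form $B(Y,[\cdot,\cdot])$ on $\kz$ has the centraliser of $Y$ as its radical, so its rank is $2r$. Its restriction to $\kq$ is $2\pi iB(Y,\Omega)$, and has rank at most $2r$. This gives the second claim. The third follows from \eqref{eq BYY}, since $B(Y,Y)=0$ for nilpotent $Y$.
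\end{proof}

\begin{proofof}{Proposition \ref{prop nilp}}
For $t>0$, the function $b_t(X)=e^{tB(X,X)/2}b(X)$ is admissible. Put
\[
\varphi^t(Y)=e^{-tB(Y,Y)/2}\varphi_{b_t}(Y).
\]
The exponential factor is constant on $Z$-orbits. So by Lemma \ref{lem model}, we have $J_Y(\varphi^t)=J_Y(\varphi_b)$ for almost all $Y$. Apply part (b) of Proposition \ref{prop compare} to $\varphi^t$ and the function $f_{\varphi_b}$ from part (a). We find that for all $t>0$,
\begin{equation}\label{eq indep t}
\int_{\cO}\varphi_b\,d\mu=\tau_g(f_{\varphi_b})=\int_{\cO}\varphi^t\,d\mu.
\end{equation}

Since $B(\Omega,\Omega)=0$,
\[
B(Y_{\kl}+\Omega,Y_{\kl}+\Omega)-B(Y,Y)=2B(Y,\Omega)-\|Y_{\kq}\|^2.
\]
For $Y\in\cO$, the other parts of Lemma \ref{lem alg} therefore give
\[
\varphi^t(Y)=e^{-t\|Y\|^2/4}\sum_{j=0}^r\frac{t^j}{j!}\bigl[B(Y,\Omega)^j\wedge b(Y_{\kl}+\Omega)\bigr]_{\topd}.
\]
Replacing $Y$ by $t^{-1/2}Y$ and using \eqref{eq homog}, we see that \eqref{eq indep t} equals
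\[
\sum_{j=0}^r\frac{t^{(j-r)/2}}{j!}\int_{\cO}e^{-\|Y\|^2/4}\bigl[B(Y,\Omega)^j\wedge b(t^{-1/2}Y_{\kl}+\Omega)\bigr]_{\topd}\,d\mu(Y).
\]
All derivatives of $b$ are bounded. So the integrands are dominated, uniformly in $t$, by a polynomial times a Gaussian. As $t\to\infty$, the terms with $j<r$ tend to zero, and the term with $j=r$ tends to $[\eta_g\wedge b(\Omega)]_{\topd}$.
\end{proofof}

\begin{proposition}\label{prop germ}
Let $f\in\cC(G)$, and let $a$ be a smooth admissible function on a ball around $0\in\kl$. Suppose that $\tau_h(f)=0$ for almost all non-elliptic $h\in G$, and that
\[
\tau_{s\exp X}(f)=\frac{a(X)}{e_{\kq}(X)}
\]
for almost all small $X\in\kl'$. Then $\tau_g(f)=[\eta_g\wedge a(\Omega)]_{\topd}$.
\end{proposition}
\begin{proof}
Multiply $a$ by a radial cutoff function to get an admissible $b\in C_c^\infty(\kl)$ that equals $a$ near $0$. On $\kl$, the spectral radius is a norm. So for small $\delta$, parts (a) and (c) of Lemma \ref{lem model} show that
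\begin{equation}\label{eq match}
\tau_{s\exp Y}(f)=J_Y(\varphi_b)
\end{equation}
for almost all $Y\in\kz_\delta\cap\Ad(Z)\kl$.

If $Y\in\kz_\delta$ and $s\exp Y$ is elliptic, then \eqref{eq log} shows that $\varrho(Y)$ is diagonalisable, with imaginary eigenvalues. Then $\exp(\R Y)$ is relatively compact in $Z$, so $Y\in\Ad(Z)\kl$. Thus for almost all $Y\in\kz_\delta\setminus\Ad(Z)\kl$, the left hand side of \eqref{eq match} is zero by hypothesis. The right hand side is zero by part (b) of Lemma \ref{lem model}. The claim now follows from Propositions \ref{prop compare} and \ref{prop nilp}.
\end{proof}

\subsection{Localisation on $M^s$}\label{sec loc M}

The fibre of $TM^s\to Z/L$ over $eL$ is the $L$-manifold
\[
V=TM^s|_{N^s}\cong TN^s\times\kq,
\]
and $TM^s=Z\times_LV$. Orient $V$ so that the orientations of $Z/L$ and $V$ combine to that of $TM^s$. Choose $L$-invariant connections on the restrictions to $V$ of the bundles in \eqref{eq AS}, of the kind described there. Let $\alpha(X)$ be the form on $V$ obtained from the right hand side of \eqref{eq AS} by replacing every curvature $R$ by the equivariant curvature $R(X)$. Since $N^s$ is compact and $1-s$ is invertible on $\cN$, this is defined and smooth for $X$ in a ball around $0\in\kl$. It is $d_X$-closed, and supported in a compact set independent of $X$. Put
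\begin{equation}\label{eq def a}
a_D(X)=\int_V\alpha(X).
\end{equation}
An element $k\in L$ preserves the orientation of $TM^s$, so it changes that of $V$ by the sign $\det(\Ad(k)|_{\kq})$. Hence $a_D$ is admissible.

\begin{lemma}\label{lem geom}
\
\begin{enumerate}
\item[(a)] We have $I_g(\sigma_D)=[\eta_g\wedge a_D(\Omega)]_{\topd}$.
\item[(b)] For small $X\in\kl'$, we have $I_{s\exp X}(\sigma_D)=a_D(X)/e_{\kq}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The connections over $V$ and the canonical connection on $Z\to Z/L$ induce $Z$-invariant connections over $Z\times_LV$. The Chern--Weil homomorphism substitutes $\Omega$ for $X$ and takes horizontal parts. It maps equivariant curvatures to the curvatures of the induced connections, and it commutes with integration over the fibre; see Section 7.6 of \cite{BGV}. So for these connections, the fibre integral of $\AS_s(\sigma_D)$ is the form $a_D(\Omega)$ on $Z/L$. Take $c^s$ to be the pullback of a cutoff function $c$ on $Z/L$. Then $\int_{Z/L}c\vol=1$, and
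\[
I_g(\sigma_D)=\int_{Z/L}c\,\eta_g\wedge a_D(\Omega)=[\eta_g\wedge a_D(\Omega)]_{\topd}.
\]

For (b), put $h=s\exp X\in K$. Its centraliser $Z_X$ is compact, so $h$ only fixes the point $eK$ of $G/K$. Hence $M^h=N^h$, and we may take $c^h=1$. For small $X$, we have $N^h=(N^s)^X$, as one sees by embedding $N$ into a representation of $K$. So $V^X=TN^h$.

Let $\nu$ be the normal bundle of $N^h$ in $N^s$. The normal bundle of $M^h$ in $M$ is $\cN|_{N^h}\oplus\nu\oplus\kq$. The normal bundle of $V^X$ in $V$ is $(\nu\otimes\C)\oplus\kq_1$, where $\kq_1$ is the factor $\kq$ of $V$. By our choice of orientation of $V$, the space $\kq_1$ is oriented so that $\kq\oplus\kq_1=\kq\otimes\C$ as oriented spaces. So if $W=(\nu\oplus\kq)\otimes\C$, then the Euler form $e(X)$ of the normal bundle of $V^X$ satisfies
\begin{equation}\label{eq euler}
e_{\kq}(X)\,e(X)=\det R^W(X).
\end{equation}

Over $V^X$, we have $se^{R(X)}=he^R$ for each of the bundles involved. Furthermore, $TM^s\otimes\C=(TN^h\otimes\C)\oplus W$ there. Because $W$ is the complexification of a Euclidean bundle on which $s$ acts trivially,
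\[
\det(1-e^{-R^W(X)})=\det(1-e^{R^W(X)})=\det(1-he^{R^W}).
\]
Substituting this in the definition of $\alpha$, we obtain
\[
\alpha(X)|_{V^X}=\AS_h(\sigma_D)\det R^W(X).
\]
Now \eqref{eq BV} and \eqref{eq euler} give $a_D(X)=e_{\kq}(X)\int_{TM^h}\AS_h(\sigma_D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

We can now show that a fixed point formula that holds almost everywhere holds everywhere. In the next result, $G$ is any reductive group.

\begin{proposition}\label{prop ae all}
Let $f\in\cC(G)$. If $\tau_h(f)=I_h(\sigma_D)$ for almost all $h\in G$, then $\tau_g(f)=I_g(\sigma_D)$ for all $g\in G$.
\end{proposition}
\begin{proof}
Almost all elements are semisimple, so $\tau_h(f)=0$ for almost all non-elliptic $h$.

Suppose that $s$ is not elliptic. Then $\varrho(g)$ has an eigenvalue off the unit circle. This is an open condition on the characteristic polynomial. So there is a smooth invariant function $\chi$ with $\chi(g)=1$ that vanishes on all elliptic elements. Lemma \ref{lem density} gives $\tau_g(f)=0$.

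Suppose that $s\in K$. The set where $\tau_h(f)\neq I_h(\sigma_D)$ is a conjugation-invariant null set. By Lemma \ref{lem slice} and part (c) of Lemma \ref{lem model}, it contains $s\exp X$ only for a null set of small $X\in\kl'$. So by part (b) of Lemma \ref{lem geom}, Proposition \ref{prop germ} applies with $a=a_D$. Using part (a) of that lemma, we conclude that
\[
\tau_g(f)=[\eta_g\wedge a_D(\Omega)]_{\topd}=I_g(\sigma_D).\qedhere
\]
\end{proof}

\begin{proofof}{Theorem \ref{thm main}}
Write $\ind_G(D)=[q]-[q_0]$, where $q$ is an idempotent matrix over the unitisation of $\cC(G)$, and $q_0$ is its scalar part. Let $f\in\cC(G)$ be the matrix trace of $q-q_0$. Then $\tau_g(\ind_G(D))=\tau_g(f)$ for every $g\in G$. By Theorem \ref{thm HW}, the function $f$ satisfies the hypothesis of Proposition \ref{prop ae all}.
\end{proofof}

\begin{remark}\label{rem recipe}
The proof gives a way to evaluate \eqref{eq main}. For $s\in K$, we have
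\[
\tau_g(\ind_G(D))=[\eta_g\wedge a_D(\Omega)]_{\topd},
\]
and $a_D(X)=e_{\kq}(X)\,\tau_{s\exp X}(\ind_G(D))$ for almost all small $X\in\kl'$. If $\rank(G)=\rank(K)$, then $s$ lies in a compact Cartan subgroup, so $\kl'$ is dense in $\kl$. The second equality then determines $a_D$ near $0$.
\end{remark}

\section{Applications}\label{sec appl}

It remains to prove the results in Subsections \ref{sec cors} and \ref{sec higher}. In the first two subsections below, $G$ is connected and semisimple, with finite centre.

\subsection{Selberg's principle and the discrete series}

Let $\tilde K\to K$ be the pullback of the double cover $\Spin(\kp)\to\SO(\kp)$. Call a function on $\tilde K$ \emph{odd} if it changes sign under the nontrivial deck transformation. Suppose that $\dim\kp$ is even, and let $\chi_\Delta$ be the graded character of the spin representation, which is odd. An irreducible representation $U$ of $\tilde K$ with odd character $\chi_U$ defines a Dirac operator $D_U$ on $G/K$. By the Connes--Kasparov isomorphism \cite{CEN}, the indices of these operators generate $K_0(C^*_rG)$. If $\dim\kp$ is odd, then this group is zero.

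If $\rank(G)=\rank(K)$, and $T<K$ is a maximal torus, then Theorem 3.1 in \cite{HW19} states that for almost all $h\in T$,
\begin{equation}\label{eq DInd}
\tau_h(\ind_G(D_U))=(-1)^{\dim(G/K)/2}\frac{\chi_U}{\chi_\Delta}(h).
\end{equation}

\begin{proofof}{Corollary \ref{cor selberg}}
Since indices generate $K_0(C^*_rG)$, Theorem \ref{thm main} shows that $\tau_g$ is zero on this group if $s$ is not elliptic or $\eta_g=0$. If $\rank(G)\neq\rank(K)$, then almost no elements are elliptic. Then Theorem \ref{thm HW} and Lemma \ref{lem density}, with $\chi=1$, show that $\tau_g$ is zero on all indices.

Conversely, suppose that the ranks are equal, that $s\in T$, and that $\tau_g$ is zero on $K_0(C^*_rG)$. We show that $\eta_g=0$. Let $\tilde s\in\tilde K$ be a lift of $s$. The space $\kq$ and its orthogonal complement in $\kp$ are even-dimensional, and $1-\Ad(s)$ is invertible on the latter. Factoring the spin representation accordingly, we get
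\[
\chi_\Delta(\tilde s\exp X)=e_{\kq}(X)j(X),
\]
where $j$ is smooth and nonzero near $0\in\kl$. For a smooth odd class function $\psi$ on $\tilde K$, put $a_\psi(X)=\psi(\tilde s\exp X)/j(X)$. By Remark \ref{rem recipe} and \eqref{eq DInd},
\begin{equation}\label{eq vanish psi}
[\eta_g\wedge a_\psi(\Omega)]_{\topd}=0
\end{equation}
whenever $\psi=\chi_U$. These characters span a $C^\infty$-dense subspace of the smooth odd class functions, so \eqref{eq vanish psi} holds for all such $\psi$.

Let $b\in C_c^\infty(\kl)$ be admissible, with small support. Then $b/e_{\kq}$ is $L$-invariant. By Lemma \ref{lem slice} for the group $K$, it defines a class function on an open dense subset of $K$, equal to $b(X)/e_{\kq}(X)$ at conjugates of $s\exp X$ for small $X\in\kl'$, and zero away from the conjugacy class of $s$. Its product with $\chi_\Delta$ equals $\pm jb$ on each slice, so it extends to a smooth odd class function $\psi$ with $a_\psi=b$. Hence
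\begin{equation}\label{eq vanish b}
[\eta_g\wedge b(\Omega)]_{\topd}=0.
\end{equation}
As $b(\Omega)$ only depends on the germ of $b$ at $0$, this also holds for all admissible polynomials $b$.

If $b$ is any polynomial on $\kl$, then replacing it by the admissible polynomial
\[
X\mapsto\int_L\det(\Ad(k)|_{\kq})\,b(\Ad(k)X)\,dk
\]
does not change the left hand side of \eqref{eq vanish b}, because $\eta_g$ is $L$-invariant. So \eqref{eq vanish b} holds for all polynomials. The algebra $(\Bigwedge\kq^*\otimes\C)^{L^0}$ is the cohomology of the compact dual of $Z/L$. Since $\kl$ and $\kz$ have the same rank, it consists of characteristic classes, see Section 26 of \cite{Borel}. In other words, each of its elements is of the form $b(\Omega)$. Taking $b(\Omega)$ to be the Hodge dual of $\overline{\eta_g}$, we find that $\eta_g=0$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor ds}}
The function $d_\pi m_\xi$ is an idempotent in $\cC(G)$. It is shown in Section 5 of \cite{HW} that its class is, up to a sign, the index of a Dolbeault--Dirac operator on $G/T$, and that $\tau_h(d_\pi m_\xi)=\Theta_\pi(h)$ for generic $h\in T$. Now apply Theorem \ref{thm main} and Remark \ref{rem recipe}.
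\end{proofof}

\subsection{Groups of Hermitian type}

In both proofs below we have $s=e$, so $Z=G$, $L=K$ and $\kq=\kp$.

\begin{proofof}{Corollary \ref{cor cone}}
The cone is closed and contains no line, so there is a linear form $\lambda$ on $\kg$ with $\lambda\geq\|\cdot\|$ on it. After averaging, $\lambda=B(\zeta,\cdot)$ for a nonzero $K$-invariant $\zeta\in\kg$. As $\kg$ is simple and noncompact, $\kp$ is a nontrivial irreducible representation of $K$ that generates $\kg$. So $\zeta$ lies in the centre of $\kk$, and $\ad(\zeta)$ is invertible on $\kp$. Hence $\rank(G)=\rank(K)$, and the two-form $\lambda(\Omega)$ is nondegenerate.

Let $\kappa\in C_c^\infty(\kk)$ be radial, and equal to $1$ near $0$. Apply Proposition \ref{prop nilp} to $b(X)=e^{-\lambda(X)}\kappa(X/t)$, and let $t\to\infty$. On $\cO$, the functions $\varphi_b$ are dominated by a fixed multiple of $e^{-\lambda}\leq e^{-\|\cdot\|}$. So we obtain
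\[
[\eta_{\exp Y}\wedge e^{-\lambda(\Omega)}]_{\topd}=[e^{-\lambda(\Omega)}]_{\topd}\int_{\cO}e^{-\lambda}\,d\mu\neq0.
\]
Thus $\eta_{\exp Y}\neq0$, and Corollary \ref{cor selberg} applies.
\end{proofof}

\begin{proofof}{Corollary \ref{cor Sp}}
Let $\varrho$ be the standard representation. We have $u_v=\exp Y_v$, where $Y_vz=\Imag(z,v)v$. So $r=n$ and $\|Y_v\|=|v|^2$, and $B(Y_v,X)=-i(Xv,v)$ for $X\in\kk$. Hence $\eta_u=Q(\Omega)$, where
\[
Q(X)=\frac{(-i)^n}{n!}\int_{\C^n}(Xv,v)^ne^{-|v|^4/4}\,dv.
\]
Let $h_n(X)$ be the part of degree $n$ of $\det(1-X)^{-1}$. Expanding the Gaussian integral $\int e^{(Xv,v)-|v|^2}dv=\pi^n\det(1-X)^{-1}$ gives
\[
\frac1{n!}\int_{\C^n}(Xv,v)^ne^{-|v|^2}\,dv=\pi^nh_n(X).
\]
In polar coordinates, these two integrals have the same angular part. The ratio of their radial parts is
\[
\frac{\int_0^\infty t^{4n-1}e^{-t^4/4}\,dt}{\int_0^\infty t^{4n-1}e^{-t^2}\,dt}=\frac{4^{n-1}(n-1)!}{(2n-1)!/2}=\frac{4^nn!}{(2n)!}.
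\]
So $Q=(-4\pi i)^n\,n!\,h_n/(2n)!$.

The bundle $\cE\oplus\cE^*=G\times_K\C^{2n}$ has a flat invariant connection, because $\C^{2n}$ is a representation of $G$. The transgression forms between invariant connections are invariant, hence closed. So $\det(1+\Omega)\det(1-\Omega)=1$, and $h_n(\Omega)=c_n(\cE)$. The claim now follows from Theorem \ref{thm main}.
\end{proofof}

\subsection{Proof of Theorem \ref{thm higher}}

We return to the setting of Subsection \ref{sec higher}. The group $M_P$ is reductive in our sense, so Sections \ref{sec sing} and \ref{sec loc} apply to it. The substitution in the next proof is the one in Lemma 3.1 in \cite{HST}.

\begin{lemma}\label{lem Psi}
The expression \eqref{eq Psi} defines a continuous multilinear map $\Psi\colon\cC(G)^{l+1}\to\cC(M_P)$.
\end{lemma}
\begin{proof}
For $a\in A_P$, let $\delta(a)$ be the determinant of $\Ad(a)$ on the Lie algebra of $N_P$. For $f\in\cC(G)$ and $k,k'\in K$, define a function on $M_PA_P$ by
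\[
f^{k,k'}(ya)=\delta(a)^{1/2}\int_{N_P}f(kyank'^{-1})\,dn.
\]
This integral converges absolutely, and $f^{k,k'}\in\cC(M_PA_P)$ depends continuously on $(f,k,k')$. See Lemmas 21 and 22 in \cite{HC66}, and Section 16 of \cite{HC75}.

In \eqref{eq Psi}, write $k_0=k_{l+1}=k$. For $j=1,\dots,l$, substitute $g_j=k_jy_ja_jn_jk_{j+1}^{-1}$, with $k_j\in K$, $y_j\in M_P$, $a_j\in A_P$ and $n_j\in N_P$. Up to a constant, $dg_j=\delta(a_j)\,dk_j\,dy_j\,da_j\,dn_j$. We have $H(g_j\cdots g_lk)=\log a_j+\dots+\log a_l$, so the determinant becomes $\det(\log a_1,\dots,\log a_l)$. The integral of the factor $f_0$ over $n$ is
\[
\delta(a_1\cdots a_l)^{-1/2}f_0^{k_0,k_1}\bigl(y(y_1a_1\cdots y_la_l)^{-1}\bigr),
\]
which is independent of the $n_j$. The integral of $\delta(a_j)f_j(g_j)$ over $n_j$ is $\delta(a_j)^{1/2}f_j^{k_j,k_{j+1}}(y_ja_j)$. So the factors $\delta$ cancel. Let $H_1,\dots,H_l$ be the components of $H$. Then $\Psi(f_0,\dots,f_l)$ is a constant times the restriction to $M_P$ of
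\[
\sum_{w\in S_l}\sign(w)\int_{K^{l+1}}f_0^{k_0,k_1}*(H_{w(1)}f_1^{k_1,k_2})*\dots*(H_{w(l)}f_l^{k_l,k_0})\,dk_0\cdots dk_l,
\]
with convolutions on $M_PA_P$. The same computation, with the $f_j$ replaced by $w_m$ for large $m$ and the determinant by its absolute value, justifies the changes in the order of integration. Multiplication by $H_j$ and convolution are continuous on $\cC(M_PA_P)$, and so is restriction to $\cC(M_P)$.
\end{proof}

\begin{proofof}{Theorem \ref{thm higher}}
By Lemma \ref{lem Psi} and Proposition \ref{prop trace}, the functional $\Phi_x^P$ is defined and continuous for all $x\in M_P$. For fixed arguments, the cyclicity condition and the cocycle condition both have the form $\tau_x^{M_P}(F)=0$, for a function $F\in\cC(M_P)$ that is independent of $x$. They hold for semisimple $x$ by \cite{ST}, and hence for all $x$ by Lemma \ref{lem density}.

Represent $\ind_G(D)$ by an idempotent or invertible matrix over the unitisation of $\cC(G)$. Its pairing with $\Phi_x^P$ is a finite linear combination of values of $\Phi_x^P$, at arguments that are independent of $x$. So there is a function $f\in\cC(M_P)$ such that for all $x\in M_P$,
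\[
\langle\Phi_x^P,\ind_G(D)\rangle=\tau_x^{M_P}(f).
\]

Let $T$ be a maximal torus of $K\cap M_P$. Theorem 2.1 in \cite{HST} says the following for semisimple $x$. The pairing is zero if $P$ is not maximal cuspidal, or if $x$ is not elliptic. If $P$ is maximal cuspidal and $x\in T$, then it is the integral over $(M/A_PN_P)^x$ of a cutoff function times the $\Spin^c$ fixed point form of $D_P$. The latter number is $I_x(\sigma_{D_P})$, by the usual integration over the fibres of the tangent bundle \cite{ASIII}.

If $P$ is not maximal cuspidal, then Lemma \ref{lem density} completes the proof. If it is, then $\kt$ is a Cartan subalgebra of the Lie algebra of $M_P$, and $T$ is a maximal torus of the connected group $K$. The compact Cartan subgroup $Z_{M_P}(\kt)$ lies in $Z_K(\kt)=T$, so it equals $T$. Therefore, outside a null set in $M_P$, every elliptic element is conjugate into $T$. It follows that $\tau_x^{M_P}(f)=I_x(\sigma_{D_P})$ for almost all $x\in M_P$. By Proposition \ref{prop ae all}, this equality holds for all $x$.
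\end{proofof}

\end{document}
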